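\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,enumerate}
\usepackage[linktocpage]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}{Remark}

\newcommand\cD{\mathcal{D}}
\newcommand\cK{\mathcal{K}}
\newcommand\cM{\mathcal{M}}
\newcommand\cP{\mathcal{P}}
\newcommand\CC{\mathbb{C}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\rank{\operatorname{rank}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\CH{\operatorname{CH}}
\newcommand\NL{\operatorname{NL}}
\newcommand\Mp{\operatorname{Mp}}
\newcommand\SL{\operatorname{SL}}
\newcommand\ord{\operatorname{ord}}

\begin{document}

\title{Elliptic cycles on moduli of K3 surfaces}
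\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cK_g$ be the moduli space of quasi-polarized K3 surfaces of genus $g$. We determine, in every genus and every codimension, the span of the Noether-Lefschetz cycles that parametrize elliptic K3 surfaces. In codimension at least two, every Noether-Lefschetz cycle is rationally equivalent to a $\QQ$-linear combination of loci of elliptic K3 surfaces with a section. In codimension one, the quotient of $\Pic_\QQ(\cK_g)$ by the elliptic divisors is computed by the newforms of weight $20$ and root number $+1$ whose central $L$-value vanishes. This identifies the exact obstruction in a question of Greer, Li and Tian.
\end{abstract}
\maketitle

\section{Introduction}
The basic algebraic cycles on the moduli space $\cK_g$ of primitively quasi-polarized K3 surfaces of genus $g$ are the \emph{Noether-Lefschetz (NL) cycles}, along which the Picard number jumps. Maulik and Pandharipande \cite{MP13} conjectured that the NL divisors span $\Pic_\QQ(\cK_g)$. Greer, Li and Tian \cite{GLT15} verified this for $g\leq 10$ and $g=12$ using Mukai models, and Bergeron, Li, Millson and Moeglin \cite{BLMM17} proved it for all $g$. A finite set of generators is given in \cite{BHK26}. In higher codimension, Pandharipande and Yin \cite{PY20} showed that the NL cycles generate the tautological ring of $\cK_g$.

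The surfaces on a typical NL cycle have no explicit description. Elliptic K3 surfaces are the exception, and one would like to move cycles onto them. Maulik \cite{Ma14} did this for the Hodge class $\lambda$, as a step in his work on supersingular K3 surfaces. Let $D^g_{e,0}$ be the divisor of pairs $(S,L)$ whose Picard lattice has a primitive sublattice $\ZZ L\oplus\ZZ\beta$ with $\beta^2=0$ and $L\cdot\beta=e$. The last section of \cite{GLT15} asks whether these \emph{elliptic divisors} span all NL divisors. In this paper, we study the question in every codimension.

To an even lattice $M$ of signature $(1,r)$ with a primitive vector $L$ of square $2g-2$, one attaches the codimension $r$ cycle $Z(M)$ of those K3 surfaces whose Picard lattice contains $(M,L)$ primitively (see \S\ref{prelim}). Let $\NL^r(\cK_g)\subseteq \CH^r_\QQ(\cK_g)$ be the span of these cycles. We call $M$ \emph{elliptic} if it has a nonzero isotropic vector, and \emph{Jacobian} if it contains the hyperbolic plane $U$. The surfaces on $Z(M)$ then carry an elliptic fibration, respectively an elliptic fibration with a section (cf.~\cite{Hu16} Chapter 11). Our main results are:

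\begin{theorem}\label{main1}
For all $g\geq 2$ and $2\leq r\leq 19$, the group $\NL^r(\cK_g)$ is spanned by the cycles $Z(M)$ with $M$ Jacobian.
\end{theorem}

Thus every NL class of codimension at least two is represented by families of K3 surfaces given by Weierstrass equations. This fails for $r=1$, where $D^g_{1,0}$ is the only Jacobian divisor. To state what happens for divisors, let $z(N)$ be the number of newforms $F\in S_{20}(\Gamma_0(N))$ with root number $+1$ and $L(F,10)=0$. Let $\sigma(n)$ be the number of integers $l\geq 1$ with $l^2\mid n$.

\begin{theorem}\label{main2}
For all $g\geq 2$, the span of the divisors $D^g_{e,0}$, $e\geq 1$, contains every divisor $Z(M)$ with $M$ elliptic. Its codimension in $\Pic_\QQ(\cK_g)$ is
$$\sum_{N\mid g-1}\sigma\Big(\frac{g-1}{N}\Big)\,z(N).$$
In particular, the elliptic divisors span $\Pic_\QQ(\cK_g)$ if and only if $L(F,10)\neq0$ for every newform $F$ of weight $20$, trivial character, root number $+1$ and level dividing $g-1$.
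\end{theorem}

\begin{remark}
We do not prove that $z(N)=0$ for all $N$. So the question of \cite{GLT15} on divisors is shown to be equivalent to a nonvanishing problem, and is not settled for all $g$. Both theorems above are unconditional.
\end{remark}

By the modularity of special cycles, these are statements on Fourier coefficients of vector-valued Siegel modular forms. We reduce to forms in one variable by a Taylor expansion, as in the work of Saha \cite{Sa13} and B\"ocherer--Das \cite{BD22} on fundamental Fourier coefficients. The main step is Proposition \ref{binary}, which says that a modular form attached to a suitable lattice of rank two is determined by its Jacobian coefficients. Theorem \ref{main2} is deduced from the theory of newforms of Skoruppa and Zagier and from Waldspurger's theorem.

\section{Geometry of Noether-Lefschetz cycles}
In this section, we give a local criterion for a lattice to be Jacobian, and attach modular forms to linear functionals on the Chow group. We work over $\CC$.

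\subsection{Preliminary}\label{prelim}
Put $d=g-1$. For a lattice $M$ we write $Q(x)=\frac12(x,x)$ and $A_M=M^\vee/M$, and we put $M_p=M\otimes\ZZ_p$. Overlattices are always even and of finite index. Fix a primitive vector $L$ with $Q(L)=d$ in the K3 lattice $\Lambda$. Then $\cK_g=\cD_g/\Gamma_g$, where $\cD_g$ is the period domain of $L^\perp$ and $\Gamma_g$ is the group of isometries of $\Lambda$ that fix $L$ and preserve $\cD_g$.

A \emph{marked lattice} is an even lattice $M$ of signature $(1,r)$ with a primitive vector, again denoted $L$, such that $Q(L)=d$. Embeddings of marked lattices are required to preserve $L$. We define $Z(M)$ to be the $\QQ$-cycle on $\cK_g$ whose pullback to $\cD_g$ is
$$\sum_{\iota:M\hookrightarrow\Lambda}\cD_g\cap \iota(M)^\perp,$$
the sum being over all primitive embeddings. For $r=1$ these are positive multiples of the irreducible NL divisors.

\begin{remark}
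By Nikulin's results \cite{Ni80}, the cycle $Z(M)$ has irreducible support if $r\leq 9$, and every hyperbolic primitive sublattice of $\Lambda$ of rank at least $13$ is Jacobian. Hence the convention of summing over all embeddings affects Theorem \ref{main1} only for $r=10,11$.
\end{remark}

Let $\mu\in A_M$, and let $m>0$ satisfy $m\equiv Q(\mu)\bmod\ZZ$. Adjoin to $M_\QQ$ an orthogonal vector $v$ with $Q(v)=-m$, and set
$$M(m,\mu)=M\oplus\ZZ(\xi+v),\qquad \xi\in\mu .$$
This marked lattice does not depend on the representative $\xi$.

\begin{lemma}\label{localU}
Let $M$ be a marked lattice of rank three. Suppose that for every prime $p$ there is $\beta\in M_p$ with $Q(\beta)\in p\ZZ_p$ and $(\beta,M_p)=\ZZ_p$. Then $M$ is Jacobian.
\end{lemma}
\begin{proof}
Choose $x\in M_p$ with $(\beta,x)=1$. By Hensel's lemma, $Q(\beta+tx)=0$ for some $t\in p\ZZ_p$. Hence $M_p\cong U_p\oplus R_p$ with $R_p$ of rank one. By Hasse--Minkowski, $M_\QQ\cong U_\QQ\oplus W$. By Witt cancellation, $W$ contains a lattice $R$ whose completions are isometric to the $R_p$. So $M$ lies in the genus of $U\oplus R$, and this genus has only one class (\cite{Ni80} \S1.13).
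\end{proof}

\subsection{Generating series}
A \emph{modular form of type $M$} is a holomorphic modular form for the Weil representation of $\Mp_2(\ZZ)$ on $\CC[A_M]$. It has components
$$f_\mu=\sum_{m\geq0,\ m\equiv Q(\mu)}c(m,\mu)q^m .$$
It is \emph{almost cuspidal} if $c(0,\mu)=0$ for all $\mu\neq0$.

Let $M$ be a marked lattice of rank $\rho$, and let $1\leq s\leq 20-\rho$. Given a positive semidefinite rational $s\times s$ matrix $B$, take vectors $v_1,\ldots,v_s$ that span a negative definite space orthogonal to $M$ and satisfy $(v_i,v_j)=-2B_{ij}$. For $\underline\mu\in A_M^s$, let $M(B,\underline\mu)$ be the lattice generated by $M$ and the vectors $\xi_i+v_i$ with $\xi_i\in\mu_i$. Put
\begin{equation}\label{Y}
Y_M(B,\underline\mu)=(-\lambda)^{s-\rank B}\sum_{M'}Z(M')\ \in\ \CH_\QQ^{\rho-1+s}(\cK_g),
\end{equation}
where $M'$ runs over the overlattices of $M(B,\underline\mu)$ in which $M$ is primitive. The sum may be empty.

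\begin{theorem}[\cite{Bo99,Zh09,BR15}]\label{modularity}
For any linear functional $\varphi$ on $\CH_\QQ^{\rho-1+s}(\cK_g)$, the numbers $\varphi(Y_M(B,\underline\mu))$ are the Fourier coefficients of a holomorphic Siegel modular form of degree $s$ and weight $(22-\rho)/2$ for the Weil representation on $\CC[A_M^s]$.
\end{theorem}

The cited papers prove this for Kudla's special cycles on the modular variety of the lattice $\iota(M)^\perp$, whose discriminant form is the negative of that of $M$. Pushing forward to $\cK_g$ and summing over the $\Gamma_g$-orbits of $\iota$ gives \eqref{Y}: the lattice $M'$ is the saturation of $M(B,\underline\mu)$ in $\Lambda$.

\begin{definition}
Let $\varphi$ be a linear functional on $\CH^r_\QQ(\cK_g)$. A marked lattice $M$ is \emph{detected} by $\varphi$ if it is a primitive sublattice of a marked lattice $M'$ with $\varphi(\lambda^jZ(M'))\neq0$, where $j=r+1-\rank M'\geq0$.
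\end{definition}

\begin{proposition}\label{step}
Let $M$ be a marked lattice of rank $\rho\leq r$ detected by $\varphi$. There is a nonzero modular form $f$ of type $M$ and weight $(22-\rho)/2+\nu$, for some integer $\nu\geq0$, such that:
\begin{enumerate}[(i)]
\item $f$ is almost cuspidal, and it is cuspidal if $\nu>0$;
\item if $m>0$ and $c(m,\mu)\neq0$, then some overlattice of $M(m,\mu)$ is detected by $\varphi$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\Phi$ be the Siegel modular form of Theorem \ref{modularity} with $s=r+1-\rho$. Among the lattices $M'$ in the definition, choose one with $|\det M'|$ minimal. Choosing a basis of a complement of $M$ in $M'$ and padding it with zeros, we can write $M'=M(B,\underline\mu)$. By minimality, only $M'$ contributes to $\varphi(Y_M(B,\underline\mu))$. So $\Phi\neq0$.

Write the variable as $\left(\begin{smallmatrix}\tau&z\\ z^t&\tau'\end{smallmatrix}\right)$ with $z\in\CC^{s-1}$. Let $\Phi_\nu$ be the first nonzero homogeneous term in the Taylor expansion of $\Phi$ in $z$, and let $\nu$ be its degree. The upper left copy of $\Mp_2(\ZZ)$ acts on the first factor of $\CC[A_M]^{\otimes s}$. An element $\gamma$ with bottom row $(a,b)$ acts on the variables by
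$$(\tau,z,\tau')\mapsto\Big(\gamma\tau,\ \frac{z}{a\tau+b},\ \tau'-\frac{a\,z^tz}{a\tau+b}\Big).$$
Hence $\Phi_\nu$ is modular in $\tau$ of weight $(22-\rho)/2+\nu$. Extract from it the coefficient of one monomial in $z$, one Fourier coefficient in $\tau'$, and one component $(\mu_2,\ldots,\mu_s)$, chosen so that the result $f$ is nonzero.

The coefficient $c(m,\mu)$ of $f$ is a finite linear combination of numbers $\varphi(Y_M(B,\underline\mu))$ with $B_{11}=m$ and $\mu_1=\mu$. This gives (ii), by taking the saturation of $M(m,\mu)$ in a lattice that contributes to \eqref{Y}. If $B_{11}=0$, then $v_1=0$. Such a term is independent of $z$, and it vanishes unless $\mu_1=0$. This gives (i).
\end{proof}

\section{Coefficients of modular forms}
This section is devoted to finding nonzero Fourier coefficients that satisfy prescribed conditions. We first impose conditions at finitely many primes, and then treat the remaining primes by Hecke theory.

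\subsection{Local families}
Fix $k\in\frac12\ZZ$ with $k>0$. Let $\cM_k$ be the space of holomorphic modular forms of weight $k$ on arbitrary congruence subgroups. Passing to adelic automorphic forms, one obtains commuting smooth actions on $\cM_k$ of the metaplectic double covers $G_p$ of the groups $\SL_2(\QQ_p)$. The unipotent element $u(b)\in G_p$, $b\in\QQ_p$, multiplies the coefficient of $q^m$ by $\psi_p(bm)$. Here $\psi_p$ is a character of $\QQ_p$ with kernel $\ZZ_p$. The \emph{exponents} of a form are the $m\in\QQ$ whose coefficient is nonzero.

The Weil representation on $\CC[A_M]$ is the tensor product of its $p$-parts. Consequently, for a suitable Weyl element $w\in G_p$, the components $f_\mu$ of a form of type $M$, with the prime-to-$p$ part of $\mu$ fixed, form a family for $M_p$ in the following sense.

\begin{definition}
Let $P$ be an even $\ZZ_p$-lattice. A \emph{family} for $P$ is a collection $(f_\mu)_{\mu\in A_P}$ in $\cM_k$ such that the exponents of $f_\mu$ lie in $Q(\mu)+\ZZ_p$, and
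\begin{equation}\label{fourier}
w f_\mu=\gamma\sum_{\eta\in A_P}\psi_p\big((\mu,\eta)\big)f_\eta
\end{equation}
for some constant $\gamma\neq0$. The family \emph{vanishes on} a set $\Omega\subseteq\QQ_p\times A_P$ if no $f_\mu$ has an exponent $m$ with $(m,\mu)\in\Omega$. An open set $\Omega$ is \emph{determining} if only the zero family vanishes on it.
\end{definition}

The next lemma is a variant of the oldform criteria of Atkin--Lehner \cite{AL70}, Skoruppa--Zagier \cite{SZ88} and Bruinier \cite{Br14}. We write $f_\xi$ for $f_{\xi+P}$.

\begin{lemma}\label{old}
Let $(f_\mu)$ be a family for $P$.
\begin{enumerate}[(i)]
\item If the exponents of each $f_\mu$ lie in a single class modulo $p\ZZ_p$, then the family is zero.
\item Let $h\in P^\vee$, and suppose that $f_\xi=0$ whenever $(\xi,h)\notin\ZZ_p$. If $Q(h)\notin\ZZ_p$, then the family is zero. If $Q(h)\in\ZZ_p$, then the $f_\xi$ with $(\xi,h)\in\ZZ_p$ form a family for $P+\ZZ_ph$.
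\end{enumerate}
\end{lemma}
\begin{proof}
(i) The span of the $f_\mu$ is stable under $w$ and $u(p^{-1}\ZZ_p)$. The images of these elements generate $\SL_2(\QQ_p)$, so the span is a finite dimensional smooth representation of $G_p$. Its kernel is open and normal, and therefore contains $u(\QQ_p)$. Then each $f_\mu$ is constant, and so is zero because $k>0$.

(ii) The right side of \eqref{fourier} is unchanged by $\mu\mapsto\mu+h$, so $f_{\xi+h}=f_\xi$. If $(\xi,h)\in\ZZ_p$, then $Q(\xi+h)\equiv Q(\xi)+Q(h)\bmod \ZZ_p$. Comparing exponents gives $f_\xi=0$ when $Q(h)\notin\ZZ_p$. Otherwise $P'=P+\ZZ_ph$ is even, and \eqref{fourier} holds for $P'$ with the constant $\gamma[P':P]$.
\end{proof}

\begin{lemma}\label{product}
Let $f\neq0$ be a modular form of type $M$ and positive weight. For $p$ in a finite set $\Sigma$ of primes, let $\Omega_p$ be a determining set for $M_p$. Then $c(m,\mu)\neq0$ for some $(m,\mu)$ with $(m,\mu_p)\in\Omega_p$ for all $p\in\Sigma$.
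\end{lemma}
\begin{proof}
Fixing the part of $\mu$ away from $\Sigma$, we get a nonzero collection indexed by $\prod_{p\in\Sigma}A_{M_p}$ which is a family in each variable. Take $p\in\Sigma$. Some member $f_\mu$ has an exponent $m$ with $(m,\mu_p)\in\Omega_p$. Choose a compact open neighborhood $X\subset\QQ_p$ of $m$ with $X\times\{\mu_p\}\subseteq\Omega_p$.

Let $E_X$ be the operator that keeps only the terms with exponents in $X$. It is the integral of $u(b)$ against the Fourier transform of the characteristic function of $X$. So it preserves $\cM_k$ and commutes with $G_{p'}$ for $p'\neq p$. Fixing $\mu_p$ and applying $E_X$ gives a nonzero collection of the same kind for $\Sigma\setminus\{p\}$, all of whose exponents lie in $X$. We conclude by induction.
\end{proof}

\subsection{Determining sets in rank one and two}

\begin{lemma}\label{rankone}
Let $P=\ZZ_py$. Let $\Omega$ be the set of $(m,\mu)$ such that $m\neq0$, the valuation $\ord_p(4Q(y)m)$ is even, and $Q(\xi)-m\in\ZZ_p^\times$ for some $\xi\in\mu$. Then $\Omega$ is determining.
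\end{lemma}
\begin{proof}
Let $(f_\mu)$ vanish on $\Omega$. We use induction on $\ord_pQ(y)$.

Suppose that $Q(y)$ is a unit. Then $A_P=0$ for odd $p$, and $A_P=\{0,y/2\}$ for $p=2$. The exponents of $f_0$ lie in $p\ZZ_p$. For $p=2$, those of $f_{y/2}$ lie in $Q(y/2)+2\ZZ_2$. So Lemma \ref{old}(i) applies.

Suppose that $p\mid Q(y)$. Let $(\xi,y)$ be a unit, and let $m\in Q(\xi)+\ZZ_p$. Then $4Q(y)m\equiv(\xi,y)^2\bmod p$ is a unit. Moreover,
\begin{equation}\label{shift}
Q(\xi+ty)-m\equiv Q(\xi)-m+t(\xi,y)\mod p\qquad(t\in\ZZ_p)
\end{equation}
takes every value modulo $p$. Hence $(m,\xi)\in\Omega$, and so $f_\xi=0$. Apply Lemma \ref{old}(ii) with $h=y/p$. Either the family is zero, or it comes from a family for $\ZZ_ph$. The latter vanishes on the corresponding set for $\ZZ_ph$, and is zero by induction.
\end{proof}

\begin{lemma}\label{ranktwo}
Let $P$ have rank two and contain a vector $x$ with $Q(x)\in\ZZ_p^\times$. If $p=2$, assume that $\ord_2\det P$ is even. Then the set
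$$\Omega(P)=\{(m,\mu)\ :\ Q(\xi)-m\in p\ZZ_p\text{ for some }\xi\in\mu\text{ with }\xi\notin pP^\vee\}$$
is determining.
\end{lemma}
\begin{proof}
If $p=2$ and $P$ is unimodular, take $\xi=x$. A family vanishing on $\Omega(P)$ then has its exponents in $2\ZZ_2$, and is zero by Lemma \ref{old}(i).

In all other cases $P=\ZZ_px\oplus\ZZ_py$ with $(x,y)=0$, and $\ord_pQ(y)$ is even if $p=2$. Let $\Omega^x\subseteq\Omega(P)$ be the subset defined by the stronger condition $(\xi,x)\in\ZZ_p^\times$. We show by induction on $\ord_pQ(y)$ that a family vanishing on $\Omega^x$ is zero.
\medskip

\noindent{\bf Case 1}: $p$ is odd and $Q(y)$ is a unit. Here $A_P=0$. We claim that the values $Q(ax+by)$ with $a\not\equiv0$ miss at most one residue modulo $p$. For $p=3$, they include $Q(x)$ and $Q(x)+Q(y)$. For $p\geq5$ and $c\not\equiv0$, the conic $Q\equiv c$ has at least $p-1$ points, and at most two of them have $a\equiv0$. This proves the claim, and Lemma \ref{old}(i) applies.
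\medskip

\noindent{\bf Case 2}: $p=2$ and $Q(y)$ is a unit. Write $f_{ij}=f_{(ix+jy)/2}$. Since $Q(x/2+y)-Q(x/2)$ is odd, we have $f_{10}=0$. Then \eqref{fourier} gives $f_{00}+f_{01}-f_{11}=0$. The exponents of $f_{01}$ have valuation $-2$, while those of $f_{00}$ and $f_{11}$ lie in $\frac12\ZZ_2$. Hence $f_{01}=0$ and $f_{00}=f_{11}$. The exponents of $f_{11}$ lie in $Q(\frac{x+y}2)+1+2\ZZ_2$, so Lemma \ref{old}(i) applies.
\medskip

\noindent{\bf Case 3}: $p\mid Q(y)$. Put $h=y/p$. By \eqref{shift}, we have $f_\xi=0$ when $(\xi,x)$ and $(\xi,y)$ are both units. We claim that $f_\xi=0$ whenever $(\xi,y)$ is a unit. For odd $p$ this is clear, as we can make $(\xi,x)$ a unit by adding a multiple of $x$ to $\xi$.

Let $p=2$, so that $4\mid Q(y)$. Write $f_{i,\eta}=f_{ix/2+\eta}$, with $i\in\{0,1\}$ and $\eta\in A_{\ZZ_2y}$. Call $\eta$ odd if $(\eta,y)$ is odd. We know that $f_{1,\eta}=0$ for odd $\eta$, so \eqref{fourier} gives
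$$\sum_{\eta'}\psi_2\big((\eta,\eta')\big)(f_{0,\eta'}-f_{1,\eta'})=0\qquad\text{for all odd }\eta .$$
By Fourier inversion, $f_{0,\eta}-f_{1,\eta}$ is invariant under $\eta\mapsto\eta+h$. If $\eta$ is odd, then so is $\eta+h$, and we get $f_{0,\eta}=f_{0,\eta+h}$. But $Q(\eta+h)-Q(\eta)\in\frac12+\ZZ_2$, so both forms vanish. This proves the claim.

By Lemma \ref{old}(ii), the family is zero or comes from a family for $\ZZ_px\oplus\ZZ_ph$. The latter vanishes on the set $\Omega^x$ of this lattice, and is zero by induction.
\end{proof}

\subsection{Jacobian coefficients}
We need two standard facts. The first is the growth argument used in \cite{Ma14}.

\begin{lemma}\label{growth}
Let $M$ be a marked lattice of rank $\rho\leq2$. Let $f$ be an almost cuspidal form of type $M$ and weight $k=(22-\rho)/2$. If $c(m,\mu)=0$ for pairs with $m\equiv Q(\mu)$ and $m$ arbitrarily large, then $f$ is cuspidal.
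\end{lemma}
\begin{proof}
We have $f=c(0,0)E+f'$, where $E$ is the Eisenstein series with constant term $1$ at $\mu=0$, and $f'$ is cuspidal. The coefficients of $f'$ are $O(m^{k/2})$. Since $M^\perp\subset\Lambda$ contains $U$, all coefficients of $E$ are $\gg m^{k-1}$ in absolute value (\cite{BM19} \S3). Hence $c(0,0)=0$.
\end{proof}

\begin{lemma}\label{independent}
Let $\cP$ be a set of primes. Let $a_1,\ldots,a_s$ be multiplicative functions, any two of which differ at infinitely many primes of $\cP$. Then they are linearly independent on the squarefree products of primes of $\cP$.
\end{lemma}
\begin{proof}
Suppose $\sum_i x_ia_i(n)=0$ with $x_1\neq0$. If $s>1$, choose $p\in\cP$ with $a_1(p)\neq a_s(p)$. The relations at $pn$ and $n$ give $\sum_{i<s}x_i(a_i(p)-a_s(p))a_i(n)=0$, a shorter nontrivial relation for $\cP\setminus\{p\}$. For $s=1$, taking $n=1$ gives a contradiction.
\end{proof}

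Call a marked lattice $M$ of rank two \emph{admissible} if the values of $Q$ on $M$ have no common prime factor and $\ord_2\det M$ is even. Both conditions pass to overlattices.

\begin{proposition}\label{binary}
Let $M$ be admissible. Let $f\neq0$ be a modular form of type $M$ which is either cuspidal of integral weight $k\geq10$, or almost cuspidal of weight $k=10$. Then $c(m,\mu)\neq0$ for some $(m,\mu)$ with $m>0$ and $M(m,\mu)$ Jacobian.
\end{proposition}
\begin{proof}
Suppose that all these coefficients vanish. If $\xi\in M^\vee$ is primitive and $Q(\xi)>0$, then $M(Q(\xi),\xi)$ is Jacobian, since $\xi+v$ is isotropic and pairs to $1$ with a vector of $M$. So $f$ is cuspidal by Lemma \ref{growth}.

Put $\Delta=-\det M>0$, and let $\chi=\left(\frac{\Delta}{\cdot}\right)$, a Dirichlet character modulo $\Delta$. The level of $M$ divides $\Delta$. Call a prime $p\nmid\Delta$ \emph{split} if $\chi(p)=1$, and \emph{inert} otherwise. At a split prime, $M_p\cong U_p$. At an inert prime, $M_p$ is the norm form of the unramified quadratic extension of $\ZZ_p$.

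By Lemmas \ref{product} and \ref{ranktwo}, there is $(m_1,\mu)$ with $c(m_1,\mu)\neq0$ and $(m_1,\mu_p)\in\Omega(M_p)$ for all $p\mid\Delta$. Note that if $(m,\mu_p)\in\Omega(M_p)$, then $M(m,\mu)$ satisfies the hypothesis of Lemma \ref{localU} at $p$, with $\beta=\xi+v$. Write $m_1=m_0n_1$, where $n_1$ is a positive integer prime to $\Delta$ and $m_0\in\Delta^{-1}\ZZ$ is a unit away from $\Delta$.

The ternary space $M(m_1,\mu)_\QQ$ is isotropic at infinity, at the primes dividing $\Delta$, and at the split primes. At an inert prime $p$, it is anisotropic exactly when $\ord_pn_1$ is odd. By Hilbert reciprocity there is an even number of such primes. Hence $\chi(n_1)=1$.

For positive integers $n$ prime to $\Delta$, define
$$b(n)=\begin{cases}c(m_0n,\mu)&\text{if }n\equiv n_1\bmod\Delta^2,\\ 0&\text{otherwise.}\end{cases}$$
We claim that $b(n)=0$ if $n$ is a product of split primes. We may assume $n\equiv n_1\bmod\Delta^2$, and it suffices to check the hypothesis of Lemma \ref{localU} for $M(m_0n,\mu)$. It holds at $p\mid\Delta$, because $m_0n\equiv m_1\bmod p\ZZ_p$. It holds at split $p$, because $M_p\cong U_p$. At inert $p$, the number $m_0n$ is a unit, so it is represented by $M_p$ and $(m_0n,0)\in\Omega(M_p)$. This proves the claim.

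On the other hand, $f_\mu(\Delta\tau)$ lies in $S_k(\Gamma_1(\Delta^2))$. It is thus a combination of forms $F(t\tau)$, where $F$ is a newform and $t\mid\Delta^2$. Expressing the congruence on $n$ by Dirichlet characters, we get
\begin{equation}\label{b}
b(n)=\sum_i x_i\,a_n(F_i),\qquad (n,\Delta)=1,
\end{equation}
for finitely many cuspidal newforms $F_i$ whose levels divide a power of $\Delta$.

Suppose that $a_p(F_i)=a_p(F_j)$ for almost all split $p$. By Chebotarev, the associated $\ell$-adic representations satisfy $V_i\oplus (V_i\otimes\chi)\cong V_j\oplus (V_j\otimes\chi)$. They are irreducible \cite{Ri77}, so $V_j$ is isomorphic to $V_i$ or to $V_i\otimes\chi$. In either case, $a_n(F_i)=a_n(F_j)$ whenever $\chi(n)=1$.

Restrict \eqref{b} to the integers with $\chi(n)=1$ and collect such terms. Any two of the remaining $F_i$ differ at infinitely many split primes. By the claim and Lemma \ref{independent}, all the collected coefficients vanish. Hence $b(n)=0$ whenever $\chi(n)=1$. This contradicts $b(n_1)=c(m_1,\mu)\neq0$.
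\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $\varphi$ be a linear functional on $\CH^r_\QQ(\cK_g)$ that is nonzero on $\NL^r(\cK_g)$. We must find a Jacobian $M'$ of rank $r+1$ with $\varphi(Z(M'))\neq0$.

The lattice $M_0=\ZZ L$ is detected by $\varphi$. Apply Lemmas \ref{product} and \ref{rankone}, at the primes dividing $2d$, to the form given by Proposition \ref{step}. We obtain a lattice $M_0(m,\mu)$ with a detected overlattice $M$. The determinant $-4dm$ of $M_0(m,\mu)$ has even $2$-adic valuation. Moreover, $Q$ takes a unit value on $M_0(m,\mu)_p$ for every $p$: on a vector $\xi+v$ if $p\mid2d$, and on $L$ otherwise. So $M$ is admissible.

Since $r\geq2$, Proposition \ref{step} applies to $M$. Together with Proposition \ref{binary}, it shows that a Jacobian lattice of rank three is detected. Hence $\varphi(\lambda^jZ(M'))\neq0$ for some Jacobian $M'$ and some $j\geq0$.

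Choose such a pair with $j$ minimal, and suppose that $j>0$. Apply Theorem \ref{modularity} to $M'$, with $s=1$ and the functional $\varphi(\lambda^{j-1}\,\cdot\,)$. This gives a modular form of positive weight with nonzero constant term. It cannot be constant. So $\varphi(\lambda^{j-1}Z(M''))\neq0$ for some $M''\supset M'$, which contradicts minimality. Thus $j=0$.
\end{proof}

For divisors we need the following results. Let $S(N)$ be the space of cusp forms of weight $21/2$ and type $\langle 2N\rangle$. We abbreviate $c(D/4N,\,eL/2N)$ to $C(D,e)$, where $e\in\ZZ/2N$ and $D\equiv e^2\bmod4N$.

\begin{theorem}[\cite{Br02,BLMM17}]\label{pic}
Theorem \ref{modularity}, for $M=\ZZ L$ and $s=1$, identifies the dual of $\Pic_\CC(\cK_g)$ with the space of almost cuspidal forms of weight $21/2$ and type $\langle2d\rangle$.
\end{theorem}

Up to complex conjugation, $S(N)$ is the space of skew-holomorphic Jacobi cusp forms of weight $11$ and index $N$. There are operators $U_l:S(N)\to S(Nl^2)$ and $V_l:S(N)\to S(Nl)$, and Hecke operators $T_p$ for $p\nmid N$. They are given by
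\begin{align*}
C_{f|U_l}(D,e)&=C_f(D/l^2,e/l)\qquad(\text{zero unless }l\mid e\text{ and }l^2\mid D),\\
C_{f|V_l}(D,e)&=\sum_{a\,\mid\,\gcd\left(\frac{e^2-D}{4Nl},\,e,\,l\right)}a^{10}\,C_f(D/a^2,e/a),\\
C_{f|T_p}(D,e)&=C_f(p^2D,pe)+\Big(\frac Dp\Big)p^9\,C_f(D,e)\qquad(p\nmid 2D).
\end{align*}
The operator $T_p$ commutes with $U_l$ and $V_l$ when $p\nmid l$.

\begin{theorem}[Skoruppa--Zagier, Skoruppa, Waldspurger]\label{newforms}
To each newform $F\in S_{20}(\Gamma_0(N))$ with root number $+1$ there corresponds $f_F\in S(N)$, with $f_F|T_p=a_p(F)f_F$ for $p\nmid N$, such that:
\begin{enumerate}[(i)]
\item the forms $f_F|U_lV_{l'}$ with $Nl^2l'=d$ are a basis of $S(d)$;
\item if $L(F,10)\neq0$, then $C_{f_F}(1,1)\neq0$;
\item if $L(F,10)=0$, then $C_{f_F}(D,e)=0$ whenever $D$ is a square.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) are the skew-holomorphic cases \cite{Sk90a,Sk90b,Sk91} of the main theorem of \cite{SZ88} and of the central value formula in \cite{GKZ87} \S II.4. Part (iii) follows from \cite{Wa80,Wa91}: if a cuspidal representation of the metaplectic group has a nonzero $\psi$-Fourier coefficient, then its $\psi$-Shimura lift has nonzero central value.

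\begin{proof}[Proof of Theorem \ref{main2}]
Let $W\subseteq S(d)$ be spanned by the forms $f_F|U_lV_{l'}$ with $L(F,10)=0$. By Theorem \ref{newforms}(i), its dimension is $\sum_{N\mid d}\sigma(d/N)z(N)$. Let $\varphi$ be a functional on $\Pic_\CC(\cK_g)$, and let $f$ be the corresponding modular form. By Theorem \ref{pic}, it is enough to prove two statements:
\begin{enumerate}[(I)]
\item if $f\in W$, then $\varphi$ kills $Z(M)$ for all elliptic $M$;
\item if $\varphi$ kills all $D^g_{e,0}$, then $f\in W$.
\end{enumerate}
Let $M_{D,e}=M_0(D/4d,\,eL/2d)$, where $M_0=\ZZ L$. It has determinant $-D$, so it is elliptic exactly when $D$ is a square. The cycle $Z(M_{e^2,e})$ is a positive multiple of $D^g_{e,0}$. M\"obius inversion of \eqref{Y} shows that $\varphi(Z(M_{D,e}))$ equals
\begin{equation}\label{mobius}
C_f^*(D,e):=\sum_{t^2\mid D}\mathrm{M\ddot ob}(t)\sum_{\substack{e'\in\ZZ/2d,\ te'=e\\ e'^2\equiv D/t^2\ (4d)}}C_f(D/t^2,e').
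\end{equation}
Formula \eqref{mobius} and the operators $U_l$, $V_l$ preserve the square class of $D$. So (I) follows from Theorem \ref{newforms}(iii).

For (II), assume that $C_f^*(e^2,e)=0$ for all $e\geq1$. For primes $p\nmid2d$ we have $C_f(p^2,p)=C_f^*(p^2,p)+C_f^*(1,1)=0$. So $f$ is cuspidal by Lemma \ref{growth}. Write
$$f=\sum_Fh_F,\qquad h_F=\sum_{l^2\mid d/N}x_{F,l}\,f_F|U_lV_{d/Nl^2},$$
where $N$ is the level of $F$. Let $l\mid d$, and let $n$ be squarefree and prime to $2d$. For $t\mid d$, the formula for $T_p$ gives
$$C_{h_F}(t^2n^2,ne)=C_{h_F}(t^2,e)\prod_{p\mid n}\big(a_p(F)-p^9\big).$$
Substituting this in \eqref{mobius}, we get
$$0=C^*_f(l^2n^2,ln)=\sum_FC^*_{h_F}(l^2,l)\prod_{p\mid n}\big(a_p(F)-p^9-1\big).$$
By strong multiplicity one and Lemma \ref{independent}, it follows that $C^*_{h_F}(l^2,l)=0$ for every $F$ and every $l\mid d$.

Suppose $h_F\neq0$, and let $l$ be minimal with $x_{F,l}\neq0$. A form $f_F|U_aV_b$ has no nonzero coefficient with $D<a^2$, and its coefficient at $(a^2,a)$ is $C_{f_F}(1,1)$. Therefore
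$$0=C^*_{h_F}(l^2,l)=x_{F,l}\,C_{f_F}(1,1).$$
By Theorem \ref{newforms}(ii), we have $L(F,10)=0$. Hence $f\in W$.
\end{proof}

\subsection{Further discussion}

\subsubsection{Lattice polarized K3 surfaces}
Let $\cK_M$ be the moduli space of K3 surfaces quasi-polarized by a lattice $M$ of rank two. No $L$-values appear in this case.

\begin{corollary}
If $M$ is admissible, then $\Pic_\QQ(\cK_M)$ is spanned by the NL divisors whose lattice is Jacobian.
\end{corollary}
\begin{proof}
A functional killing these divisors gives an almost cuspidal form of weight $10$ and type $M$ by \cite{Bo99}. This form is zero by Proposition \ref{binary}. So the functional kills all Heegner divisors, and these span $\Pic_\QQ(\cK_M)$ by \cite{BLMM17}.
\end{proof}

\subsubsection{Central values}
Theorem \ref{main2} turns nonvanishing results into statements on $\cK_g$. For instance, by Iwaniec and Sarnak \cite{IS00}, the elliptic divisors span a subspace of dimension at least $(\frac12-o(1))\dim\Pic_\QQ(\cK_g)$ as $g-1$ tends to infinity through primes.

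In the other direction, let $F$ be the eigenform of weight $20$ and level one, and let $D>0$ be a fundamental discriminant. The twist $F\otimes\chi_D$ has level $D^2$ and root number $+1$. So if the elliptic divisors span in genus $D^2+1$, then $L(F\otimes\chi_D,10)\neq0$. Jin \cite{Ji26} has recently proved nonvanishing in level one, and for certain fixed twists, in all weights. A positive answer to the question of \cite{GLT15} for all $g$ would give it for all twists $F\otimes\chi_D$ with $D>0$.

A Jacobian lattice contains vectors of square $-2$. So by Theorem \ref{main1}, the NL classes of codimension at least two are also supported on K3 surfaces that contain a smooth rational curve. For divisors, the relevant discriminants are not confined to one square class, and our method gives no obstruction. This suggests:

\begin{question}
Is $\Pic_\QQ(\cK_g)$ spanned, for every $g$, by the NL divisors of K3 surfaces containing a smooth rational curve?
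\end{question}

\end{document}
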